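\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Deviations and Simplicial Dimensions]
{On the Deviations and Simplicial Dimensions of a Local Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e showed in \cite{And2} that the deviations $\eps_n$ of a Noetherian
local ring of residue characteristic $p$ agree with the dimensions $\delta_n$
of the Andr\'e-Quillen homology of its residue field for $n\leq 2p$, and raised
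the problem of the next degree. We show that $\eps_{2p+1}>\delta_{2p+1}$ occurs
at every prime $p$, and that among rings containing their residue field it
first occurs in codepth $2p$. More generally, no non-zero natural homotopy
operation on classes of degree at least two vanishes on $\tor^R(k,k)$ for all
Artinian local rings $R$. The reason is a realization theorem: every connected
simplicial commutative algebra over a field with finite dimensional homotopy
is a retract of the Koszul complex of an Artinian local ring.
\end{abstract}

\maketitle

\section*{Overview}

All rings and algebras in this paper are commutative. Two sequences of
integers are attached to a Noetherian local ring $(R,\fm,k)$. The
{\it deviations} $\eps_n(R)$ are the exponents in
$$
\sum_{n\geq 0}\dim_k\tor^R_n(k,k)\,t^n
=\prod_{i\geq 1}\frac{(1+t^{2i-1})^{\eps_{2i-1}(R)}}{(1-t^{2i})^{\eps_{2i}(R)}},
$$
and the {\it simplicial dimensions} are $\delta_n(R)=\dim_k D_n(k|R;k)$, where
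$D_*$ is Andr\'e-Quillen homology. Let $\Pi_n(R)$ be the quotient of
$\tor^R_n(k,k)$ by products and divided powers. It has dimension $\eps_n(R)$,
and there is a natural {\it comparison map}
$$
h_n:\Pi_n(R)\to D_n(k|R;k).
$$
D. Quillen \cite{Qui} proved that every $h_n$ is bijective when $k$ has
characteristic zero. In characteristic $p$, M. Andr\'e \cite{And2} proved that
$h_n$ is bijective for $n\leq 2p$ and surjective for $n=2p+1$. This left the
following.

\bigskip

\noindent {\bf Andr\'e's Problem:} (see \cite{And2}) {\it Given a prime $p$,
does $\eps_{2p+1}(R)=\delta_{2p+1}(R)$ hold for every Noetherian local ring $R$
of residue characteristic $p$?}

\bigskip

\noindent Andr\'e later gave a negative answer for $p=2$ in \cite{And4}. To our
knowledge the problem has remained open at every odd prime.

The kernel of $h_{2p+1}$ is spanned by the values of a homotopy operation
$\tor^R_3(k,k)\to\tor^R_{2p+1}(k,k)$. Recent work on such operations has
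concerned their vanishing. J. Turner \cite{Tur} and T. Sch\"urg \cite{Schu}
obtain cases of Quillen's finiteness conjecture from the fact that long
iterates vanish on simplicial algebras that come from Noetherian rings. We go
in the opposite direction and show that no single operation is forced to vanish.

By a {\it local $k$-algebra} we mean a Noetherian local $k$-algebra with residue
field $k$. The Koszul complex $K^R$ of such a ring, on a minimal generating set
of $\fm$, is a simplicial $k$-algebra. The top degree of its homotopy is the
{\it codepth} of $R$, that is, its embedding dimension minus its depth. Koszul
complexes are special; for instance, their homotopy has no gaps. Their
retracts are subject to no such restriction.

\bigskip

\noindent {\bf Realization Theorem:} {\it Let $k$ be a field and let $E$ be a
simplicial $k$-algebra with $\pi_0E=k$ and $\dim_k\pi_*E<\infty$. Then there is
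an Artinian local $k$-algebra $R$ such that $E$ is a retract of $K^R$ in the
homotopy category of simplicial $k$-algebras.}

\bigskip

The first section collects what we need about operations and the comparison
map. The second section proves the Realization Theorem. It also shows that a
different statement, Andr\'e's conjecture on flat homomorphisms \cite{And3},
fails in characteristic other than 2 if the target is not required to be
Noetherian. We do not settle that conjecture for Noetherian targets. In the
third section we prove our

\bigskip

\noindent {\bf Main Theorem:} {\it Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item Let $(a_{ij})$ be a generic alternating matrix of size $2p$ and let $R$ be
the local ring at the origin of
$$
k[x_1,\ldots,x_{2p},\,a_{ij}\ (i<j)]\Big/
\Big(\textstyle\sum_j a_{ij}x_j : 1\leq i\leq 2p\Big).
$$
Then $\eps_{2p+1}(R)>\delta_{2p+1}(R)$. This ring has codepth $2p$, and
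$\eps_{2p+1}=\delta_{2p+1}$ for every local $k$-algebra of smaller codepth.
\item For every $n>2p$ and every $c$ there is an Artinian local $k$-algebra for
which $\dim_k\ker h_n\geq c$.
\item Let $\omega$ be a non-zero natural operation on the homotopy of augmented
simplicial $k$-algebras, with finitely many arguments, each of degree at least
$2$. Then $\omega$ takes a non-zero value on $\tor^R(k,k)$ for some Artinian
local $k$-algebra $R$.
\end{enumerate}}

\bigskip

Together with Andr\'e's theorem, this gives:

\bigskip

\noindent {\bf Corollary.} {\it Andr\'e's Problem has a negative answer at every
prime, and $\eps_{2p+1}-\delta_{2p+1}$ is unbounded on Artinian rings. The map
$h_n$ is injective for all local $k$-algebras if and only if $n\leq 2p$.}

\section{Deviations and homotopy operations}

This section fixes notation and relates the comparison map to operations. Its
results are known or standard. General references are \cite{And1,Goe,Qui}.

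\subsection{Cells, truncations and Koszul complexes}

Fix a base ring $B$. Maps of simplicial $B$-algebras are taken in the homotopy
category unless we say otherwise. Let $S(d)$ be the free simplicial $B$-algebra
on a class $\iota_d$ of degree $d$, so that maps $S(d)\to A$ correspond to
elements of $\pi_dA$. To {\it attach an $n$-cell} to $A$ along
$z\in\pi_{n-1}A$ is to form $A\lt_{S(n-1)}B$. We use the following facts.

\begin{enumerate}
\item[(C1)] A map out of $A$ extends over such a cell if and only if it sends
$z$ to zero.
\item[(C2)] Let $n\geq 2$. A map $A\to A'$ is bijective on $\pi_{\leq n-2}$ and
surjective on $\pi_{n-1}$ if and only if, up to weak equivalence, $A'$ is built
from $A$ by attaching cells of dimension $\geq n$ in order of dimension.
\item[(C3)] If $B=k$ is a field, $\pi_0A=k$, and each $\pi_nA$ is finite
dimensional, then $A$ has a cellular model with finitely many cells in each
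dimension.
\end{enumerate}

We write $A\to\tau_{\leq n}A$ for the Postnikov truncation. For a $B$-algebra
$A$ and a sequence $f=f_1,\ldots,f_c$ in $A$, set
$$
K(f;A)=A\lt_{B[X_1,\ldots,X_c]}B,
$$
where $X_i$ maps to $f_i$ in $A$ and to $0$ in $B$. This is $A$ with $c$ cells
of dimension one attached. Its homotopy is the Koszul homology $H_*(f;A)$,
naturally in $A$, and so vanishes above degree $c$. For a local $k$-algebra $R$
we put $K^R=K(f;R)$, with $f$ a minimal generating set of $\fm$.

\subsection{Review of homotopy operations}

Now let $B=k$ be a field and let $A$ be a simplicial $k$-algebra augmented over
$k$. We call $A$ {\it connected} if $\pi_0A=k$. Write $H^Q_n(A)=D_n(A|k;k)$ and
$\Sigma A=k\lt_Ak$. The functor $\Sigma$ preserves homotopy colimits, and
$$
\Sigma S(d)\simeq S(d+1),\qquad
H^Q_n(\Sigma A)\cong H^Q_{n-1}(A)\cong D_n(k|A;k).
$$
Applying $\Sigma$ to maps $S(n)\to A$, $n\geq 1$, defines the suspension
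$\sigma:\pi_nA\to\pi_{n+1}\Sigma A$. It is compatible with the Hurewicz maps
$\pi_*\to H^Q_*$.

The graded algebra $\pi_*A$ has natural divided powers $\gamma_j$ on elements of
positive even degree; we say it is a {\it $\Gamma$-algebra}. A free
$\Gamma$-algebra is exterior on its odd generators and a divided power algebra
on its even ones. We keep this convention in characteristic 2. For connected
$A$, let $Q_\Gamma\pi_*A$ be the quotient of $\pi_{>0}A$ by the span of all
products and all $\gamma_j(z)$ with $j\geq 2$.

By Yoneda's lemma, a natural operation with arguments of degrees
$d_1,\ldots,d_c$ is the same as an element of
$\pi_*(S(d_1)\otimes\cdots\otimes S(d_c))$. This algebra is graded by
{\it weight}, that is, by symmetric degree. The values of operations of weight
$\geq 2$ have zero Hurewicz image.

The next statement is part of the computations of Cartan \cite{Car}, Bousfield
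\cite{Bou} and Dwyer \cite{Dwy}. These are made over the prime field and pass to
$k$ by extension of scalars; see \cite[\S 1.2]{Tur}.

\begin{theorem}\label{spheres}
For $d=1,2$ the algebra $\pi_*S(d)$ is the free $\Gamma$-algebra on $\iota_d$.
The weight $s$ part of $\pi_*S(d)$ lies in degrees $\geq s$ for $d\geq 1$, and in
degrees $\geq 2s$ for $d\geq 2$. If $k$ has characteristic $p>0$, then:
\begin{enumerate}
\item For $d\geq 3$, the free $\Gamma$-algebra on $\iota_d$ embeds in
$\pi_*S(d)$ and fills it in degrees $<d+2p-2$. In degree $d+2p-2$ the cokernel
has dimension one and is spanned by the class
$\nu(\iota_d)=\sigma^{d-2}\gamma_p(\iota_2)$, of weight $p$.
\item For $s\geq 1$, the class
$\theta_s(\iota_3)=\sigma\gamma_{p^s}(\iota_2)\in\pi_{2p^s+1}S(3)$ has weight
$p^s$ and is non-zero in $Q_\Gamma\pi_*S(3)$.
\end{enumerate}
\end{theorem}

We regard $\nu$ and $\theta_s$ as operations. On classes of degree 3 we have
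$\theta_1=\nu$, and naturality gives
\begin{equation}\label{susp}
\theta_s(\sigma\eta)=\sigma\gamma_{p^s}(\eta)\qquad\text{for }\eta\in\pi_2A.
\end{equation}

For connected $A$ there is Quillen's spectral sequence \cite{Qui}, which is
natural, multiplicative and convergent:
$$
E^1_{s,n}\Longrightarrow\pi_nA,\qquad d^r:E^r_{s,n}\to E^r_{s+r,n-1}.
$$
Here $E^1_{s,*}$ is the weight $s$ part of a tensor product of algebras
$\pi_*S(d)$, with one factor for each element of a basis of $H^Q_d(A)$,
$d\geq 1$. The edge map $\pi_nA\to E^1_{1,n}=H^Q_n(A)$ is the Hurewicz map.

\begin{lemma}\label{low}
Let $A$ be connected. Then $\pi_2A\to H^Q_2(A)$ is surjective with kernel
$(\pi_1A)^2$, and $\sigma:\pi_2A\to\pi_3\Sigma A$ is surjective.
\end{lemma}

\noindent {\it Proof:} In degrees $n\leq 2$, the only term $E^1_{s,n}$ with
$s\geq 2$ that can be non-zero is $E^1_{2,2}=\Lambda^2H^Q_1(A)$. This gives the
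first claim. Since $H^Q_1(\Sigma A)=0$, the terms of weight $\geq 2$ for
$\Sigma A$ vanish in degrees $\leq 3$. Hence
$\pi_3\Sigma A\cong H^Q_3(\Sigma A)\cong H^Q_2(A)$, and the second claim follows
from the first. \hfill $\Box$

\subsection{The comparison map}

Let $R$ be a local $k$-algebra. Then $\pi_*\Sigma R=\tor^R_*(k,k)$ and
$\Pi_n(R)=Q_\Gamma\pi_n\Sigma R$, and $h_n$ is induced by the Hurewicz map of
$\Sigma R$.

\begin{proposition}\label{tor}
\begin{enumerate}
\item $\pi_*\Sigma R$ is a free $\Gamma$-algebra with $\eps_n(R)$ generators in
degree $n$.
\item The map $\pi_*\Sigma R\to\pi_*\Sigma K^R$ is surjective, and its kernel is
the ideal generated by $\pi_1\Sigma R$.
\end{enumerate}
\end{proposition}

\noindent {\it Proof:} Let $P\to k$ be a free simplicial resolution over $R$. Its
normalized chain complex $NP$ is a differential graded $\Gamma$-algebra
resolving $k$. The acyclic closure $R\langle Y\rangle$ of $k$ therefore maps to
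$NP$ by a quasi-isomorphism preserving divided powers. By the theorem of
Gulliksen and Schoeller \cite[\S 6.3]{Avr}, the differential of
$k\otimes_RR\langle Y\rangle$ is zero. So $\pi_*\Sigma R\cong k\langle Y\rangle$,
which is (1).

For (2), write $K^R=R\lt_{k[X]}k$. Then
$\Sigma K^R\simeq\Sigma R\lt_{\Sigma k[X]}k$. As the generating set is minimal,
$\pi_*\Sigma k[X]$ maps isomorphically onto the exterior algebra on
$\pi_1\Sigma R$. By (1), $\pi_*\Sigma R$ is a free module over this subalgebra,
so the K\"unneth spectral sequence collapses and gives the claim.
\hfill $\Box$

\bigskip

The following is Andr\'e's theorem \cite{And2}. We include a proof, since we
need the description of the kernel.

\begin{proposition}\label{andre}
Let $k$ have characteristic $p>0$. Then $h_n$ is bijective for $n\leq 2p$. The
map $h_{2p+1}$ is surjective, and its kernel is spanned by the classes of the
elements $\theta_1(\xi)$ with $\xi\in\tor^R_3(k,k)$.
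\end{proposition}

\noindent {\it Proof:} Consider Quillen's spectral sequence for $\Sigma R$. By
Theorem \ref{spheres}, in degrees $\leq 2p$ its $E^1$-term is a free
$\Gamma$-algebra with $\delta_j(R)$ generators in degree $j$.

Let $n\leq 2p+1$ and assume that $\eps_j(R)=\delta_j(R)$ for $j<n$. By
Proposition \ref{tor} (1), the $E^1$-term and the abutment have equal dimension
in degree $n-1$. Thus no non-zero differential leaves degree $n$, and $h_n$ is
surjective. If $n\leq 2p$, comparing the two dimensions in degree $n$ gives
$\eps_n(R)\leq\delta_n(R)$, so $h_n$ is bijective. This proves the first two
claims by induction.

Next, lift bases of $H^Q_j(\Sigma R)$, $j\leq 2p+1$, to homotopy classes. They
define a map $F\to\Sigma R$ from a tensor product of algebras $S(j)$, which is
bijective on $E^1$ in degrees $\leq 2p+1$. The spectral sequence of $F$ has no
non-zero differentials. So in these degrees the map is surjective on
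$E^\infty$, and hence on homotopy. By Theorem \ref{spheres},
$Q_\Gamma\pi_{2p+1}F$ is spanned by the generators of degree $2p+1$ and by the
values of $\theta_1$ on the generators of degree 3. The former map to a basis of
$H^Q_{2p+1}(\Sigma R)$ and the latter map to zero there. \hfill $\Box$

\section{Proof of the Realization Theorem}

The proof has two steps. We first write $E$ as the Koszul complex of a finite
sequence in an ordinary ring, which need not be Noetherian. We then cut this
ring down to an Artinian one, at the price of turning an equivalence into a
retraction.

\subsection{Trading homotopy for variables}

For a simplicial module $M$ over a ring $B$, write $\fd_BM\leq m$ if
$\pi_i(N\lt_BM)=0$ for all $i>m$ and all $B$-modules $N$. Over a field this says
that $\pi_iM=0$ for $i>m$.

\begin{proposition}\label{big}
Let $B$ be a ring and $E$ a simplicial $B$-algebra with $\fd_BE\leq m$. Put
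$B[X]=B[X_1,\ldots,X_m]$. There is an ordinary $B[X]$-algebra $T$, flat over
$B$, with
$$
K(X;T)\simeq E
$$
as simplicial $B$-algebras. If $E$ is augmented over $B$, then $T$ can be chosen
with a map of $B[X]$-algebras $T\to B[X]$.
\end{proposition}

\noindent {\it Proof:} In this proof all maps are actual maps of simplicial
algebras. Put $B_j=B[X_1,\ldots,X_j]$ and $E^{(0)}=E$. For $1\leq j\leq m$ we
construct a simplicial $B_j$-algebra $E^{(j)}$ such that
\begin{enumerate}
\item[(a)] $X_j$ is a non-zero-divisor in each simplicial degree, and
$E^{(j)}/X_jE^{(j)}=E^{(j-1)}$;
\item[(b)] $\fd_BE^{(j)}\leq m-j$.
\end{enumerate}

Suppose $E^{(j-1)}$ is given. Choose a polynomial ring over $B_{j-1}$ and a map
from it to $E^{(j-1)}$ which is surjective on $\pi_0$. Factor this map as a weak
equivalence followed by a fibration $P\to E^{(j-1)}$. Then $\fd_BP\leq 0$. Being
a fibration which is surjective on $\pi_0$, the map $P\to E^{(j-1)}$ is
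surjective in each degree. Let $I$ be its kernel and define
$$
E^{(j)}=\bigoplus_{i<0}I\,X_j^{i}\ \oplus\ \bigoplus_{i\geq 0}P\,X_j^{i}
\ \subseteq\ P[X_j,X_j^{-1}].
$$
Since $I$ is an ideal, this is a simplicial $B_j$-subalgebra. Multiplication by
$X_j$ is injective on it. Its image is everything except in the summand $i=0$,
where it is $I\subseteq P$. This proves (a).

For (b), let $N$ be a $B$-module and consider the exact sequence
$$
\pi_{i+1}(N\lt_BE^{(j-1)})\to\pi_i(N\lt_BI)\to\pi_i(N\lt_BP).
$$
Both outer terms vanish for $i>m-j$. So $\fd_BI\leq m-j$, and $E^{(j)}$ is a
direct sum of copies of $I$ and $P$.

Now set $T=\pi_0E^{(m)}$. By (b), the map $E^{(m)}\to T$ is a weak equivalence
and $T$ is flat over $B$. By (a), the Koszul homology of $X_m,\ldots,X_1$ on each
term of $E^{(m)}$ is concentrated in degree zero. Therefore
$$
K(X;T)\simeq E^{(m)}\lt_{B[X]}B\simeq E^{(m)}/(X)=E.
$$
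Finally, the map $P[X_j^{\pm 1}]\to E^{(j-1)}[X_j^{\pm1}]$ carries $E^{(j)}$ into
$E^{(j-1)}[X_j]$. So an augmentation $E^{(j-1)}\to B_{j-1}$ yields an
augmentation $E^{(j)}\to B_j$. \hfill $\Box$

\bigskip

\noindent {\bf Note:} The algebra $E^{(j)}$ is the extended Rees algebra of the
filtration $P\supseteq I\supseteq I\supseteq\cdots$. The idea of describing a
truncated homotopy type by an ordinary object with one ideal-like structure for
each degree goes back to Loday \cite{Lod} for groups and Ellis \cite{Ell} for
algebras.

\subsection{Passage to Artinian rings}

The next lemma is a well known consequence of the Artin-Rees lemma.

\begin{lemma}\label{artinrees}
Let $A$ be a Noetherian ring and $F$ a simplicial $A$-algebra. Suppose that
$f_1,\ldots,f_c\in A$ map to zero in $\pi_0F$. Then for $n\gg 0$ there is a map
of simplicial $A$-algebras $A/(f_1^n,\ldots,f_c^n)\to F$.
\end{lemma}

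\noindent {\it Proof:} Put $A_n=K(f_1^n,\ldots,f_c^n;A)$. For $n'\geq n$ there is
a map of $A$-algebras $A_{n'}\to A_n$ which multiplies the $i$-th cell by
$f_i^{n'-n}$. It induces the usual map on Koszul homology. Since $A$ is
Noetherian, for each $n$ this map is zero on $\pi_{>0}$ once $n'$ is large
\cite[Exp.~II, Lemme 9]{SGA}.

We show, by descending induction on $j\leq c$, that there is a map of
$A$-algebras $\tau_{\leq j}A_n\to F$ for some $n$. For $j=c$ we have
$\tau_{\leq c}A_1\simeq A_1$, and the map exists by (C1). Suppose it is given for
some $j\geq 1$, and choose $n'$ as above. By (C2), $\tau_{\leq j-1}A_{n'}$ is
built from $\tau_{\leq j}A_{n'}$ by attaching cells of dimension $\geq j+1$. The
map $\tau_{\leq j}A_{n'}\to\tau_{\leq j}A_n$ extends over the cells of dimension
$j+1$ because it is zero on $\pi_j$. It extends over the others because its
target has no homotopy above degree $j$. This gives
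$\tau_{\leq j-1}A_{n'}\to F$.

The case $j=0$ is the assertion for one value of $n$, and hence for all larger
values. \hfill $\Box$

\bigskip

\noindent {\it Proof of the Realization Theorem:} Choose $m$ with $\pi_iE=0$ for
$i>m$. Apply Proposition \ref{big} with $B=k$ to obtain a $k[X]$-algebra $T$ with
a retraction $T\to k[X]$. Put $F=K(X;T)$. By (C3) we may assume that $E$ is
cellular with finitely many cells in each dimension. Fix a weak equivalence
$u:E\to F$.

The ring $T$ is the filtered union of its finitely generated
$k[X]$-subalgebras $A$, and $F$ is the filtered colimit of the $K(X;A)$. The
$(m+1)$-skeleton of $E$ has finitely many cells. So the restriction of $u$ to it
factors through $K(X;A)$ for some such $A$. As $K(X;A)$ has no homotopy above
degree $m$, (C1) extends this factorization to a map $v:E\to K(X;A)$. The
composite
\begin{equation}\label{firstret}
E\stackrel{v}{\longrightarrow}K(X;A)\longrightarrow F
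\end{equation}
agrees with $u$ on the $(m+1)$-skeleton, hence on $\pi_{\leq m}$. It is
therefore a weak equivalence.

Let $\fn=(f_1,\ldots,f_c)$ be the kernel of $A\to\pi_0F=k$. By Lemma
\ref{artinrees}, for some $n\geq 2$ there is a map of $A$-algebras $R\to F$, where
$$
R=A/(f_1^n,\ldots,f_c^n).
$$
This is an Artinian local $k$-algebra, with $\fm/\fm^2=\fn/\fn^2$. Since
$K(X;R)\simeq R\lt_AK(X;A)$ is a coproduct of $A$-algebras, the second map in
(\ref{firstret}) factors through $K(X;R)$.

The retraction $A\to k[X]$ shows that $X_1,\ldots,X_m$ are linearly independent
in $\fn/\fn^2$. Extend them to a minimal generating set $X,Z$ of $\fm$. Then
$K^R=K(X,Z;R)$ is built from $K(X;R)$ by attaching 1-cells along the elements of
$Z$. These map to zero in $\pi_0F=k$, so $K(X;R)\to F$ extends to $K^R$. We have
now factored a weak equivalence as $E\to K^R\to F$. \hfill $\Box$

\subsection{A flat variant}

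Andr\'e \cite{And3} conjectured that a flat local homomorphism of Noetherian
local rings is injective on $\Pi_n$ for $n\geq 2$, after extension of the residue
field, and proved this in residue characteristic 2. See also \cite{AI}. For
$n=3$ it is a statement about $D_3$, since $h_3$ is bijective. The flatness in
Proposition \ref{big} shows that, in other characteristics, a proof must use a
finiteness hypothesis on the target. This subsection is not needed for the Main
Theorem.

\begin{proposition}\label{flat}
Let $k$ be a field of characteristic other than $2$, and let
$R=k[t_1,t_2]/(t_1,t_2)^2$. There is a local ring $R'$ with residue field $k$
and finitely generated maximal ideal, and a flat local homomorphism $R\to R'$,
such that $D_3(k|R;k)\to D_3(k|R';k)$ is not injective.
\end{proposition}

\noindent {\it Proof:} Put $K=K^R$ and let $z\in\pi_2K$ be the class of the
Koszul cycle $t_1e_1e_2$. It is non-zero, and $(\pi_1K)^2=0$ because $\fm^2=0$.
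By Lemma \ref{low}, $z$ has non-zero image in
$H^Q_2(K)\cong H^Q_2(R)=D_3(k|R;k)$.

Attach a 3-cell along $z$ and truncate, setting
$E=\tau_{\leq 5}(K\lt_{S(2)}k)$. We claim that $\fd_RE\leq 5$. Let $C$ be the
cone of multiplication by $\iota_2$ on the $S(2)$-module $S(2)$. Since
$\pi_*S(2)$ is a divided power algebra and $2$ is invertible, the fibre of
$C\to k$ has homotopy only in degrees $\geq 6$. Hence
$K\lt_{S(2)}C\to K\lt_{S(2)}k$ is bijective on $\pi_{\leq 5}$. Its source is the
cone of multiplication by $z$ on $K$, which is represented by a complex of free
$R$-modules in degrees $0,\ldots,5$. So this cone maps to $E$ by a weak
equivalence, proving the claim.

Proposition \ref{big}, with $B=R$, gives a flat $R$-algebra $T$ with
$K(X_1,\ldots,X_5;T)\simeq E$. In particular $T/(X)=k$. Let $R'$ be the
localization of $T$ at $(X)$. It is flat and local over $R$, and
$D_3(k|R';k)\cong H^Q_2(T)$. The exact sequence
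$$
0=H^Q_2(k[X])\to H^Q_2(T)\to H^Q_2(E)
$$
shows that the last map is injective. The class $z$ vanishes in $\pi_2E$, so the
corresponding element of $H^Q_2(R)$ vanishes in $H^Q_2(E)$, and hence in
$H^Q_2(T)$. \hfill $\Box$

\bigskip

\noindent {\bf Remark:} The ring $R'$ is not claimed to be Noetherian. The
approximation used for the Realization Theorem need not preserve flatness, so it
does not produce a Noetherian example.

\section{Proof of the Main Theorem}

We first transfer operations from the Koszul complex to $\tor^R(k,k)$.

\begin{lemma}\label{detect}
Let $F=S(d_1)\otimes\cdots\otimes S(d_c)$ with all $d_i\geq 1$, and let $R$ be a
local $k$-algebra. Suppose that the truncation map $F\to\tau_{\leq N}F$ factors
through $K^R$. Then there is a map $\Sigma F\to\Sigma R$ which is injective on
$\pi_n$ and on $Q_\Gamma\pi_n$ for all $n\leq N+1$.
\end{lemma}

\noindent {\it Proof:} The algebra $\Sigma F$ is the tensor product of the
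$S(d_i+1)$, so a map out of it is determined by $c$ homotopy classes. By
Proposition \ref{tor} (2), the map $\Sigma F\to\Sigma K^R$ lifts to $\Sigma R$.
The composite
$$
\Sigma F\to\Sigma R\to\Sigma K^R\to\Sigma\tau_{\leq N}F
$$
is then the suspension of the truncation map. By (C2), $\tau_{\leq N}F$ is built
from $F$ with cells of dimension $\geq N+2$. So $\Sigma\tau_{\leq N}F$ is built
from $\Sigma F$ with cells of dimension $\geq N+3$. The composite is thus
bijective on $\pi_{\leq N+1}$, and hence on $Q_\Gamma\pi_{\leq N+1}$.
\hfill $\Box$

\bigskip

For even $m\geq 4$, let $(a_{ij})$ be a generic alternating matrix of size $m$.
Put
$$
Q=k[x_1,\ldots,x_m,\,a_{ij}\ (i<j)],\qquad
J=\Big(\textstyle\sum_ja_{ij}x_j:1\leq i\leq m\Big),
$$
and let $R_m$ be the local ring of $Q/J$ at the origin. The generators of $J$
express exactly that
$$
\eta=\sum_{i<j}a_{ij}e_ie_j
$$
is a cycle in the Koszul complex on $x_1,\ldots,x_m$.

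\begin{lemma}\label{codepth}
The ring $R_m$ has codepth $m$.
\end{lemma}

\noindent {\it Proof:} Let $\pf$ be the Pfaffian of $(a_{ij})$. Multiplying by
the Pfaffian adjoint shows that $x_i\pf\in J$ for all $i$. The prime ideal $(x)$
contains $J$ but not $\pf$. So $(J:\pf)=(x)$, and there is an exact sequence
$$
0\to Q/(x)\to Q/J\to Q/(J,\pf)\to 0.
$$
The ideal $(J,\pf)$ is the Huneke-Ulrich ideal, which is perfect of grade $m-1$
\cite{HU,Kus}. As $Q/(x)$ has projective dimension $m$, so does $Q/J$. Since $J$
is generated by quadrics, this number is the codepth of $R_m$, by the
Auslander-Buchsbaum formula. \hfill $\Box$

\bigskip

\begin{theorem}\label{sharp}
Let $k$ have characteristic $p>0$, and let $s\geq 1$.
\begin{enumerate}
\item If $R$ is a local $k$-algebra of codepth $<2p^s$, then $\theta_s(\xi)$ is
zero in $\Pi_{2p^s+1}(R)$ for every $\xi\in\tor^R_3(k,k)$.
\item For $R=R_{2p^s}$ there is a class $\xi\in\tor^R_3(k,k)$ such that
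$\theta_s(\xi)$ is non-zero in $\Pi_{2p^s+1}(R)$.
\end{enumerate}
\end{theorem}

\noindent {\it Proof:} For (1), Lemma \ref{low} shows that the image of $\xi$ in
$\pi_3\Sigma K^R$ is $\sigma z$ for some $z\in\pi_2K^R$. We have
$\gamma_{p^s}(z)=0$ because $\pi_{2p^s}K^R=0$. By (\ref{susp}), $\theta_s(\xi)$
maps to zero in $\pi_*\Sigma K^R$. By Proposition \ref{tor} (2) it is a sum of
products.

For (2), put $m=2p^s$ and $E=\tau_{\leq m}S(2)$. Proposition \ref{big} gives a
$k[X_1,\ldots,X_m]$-algebra $T$, with a retraction onto $k[X]$, such that
$K(X;T)\simeq E$. Represent $\iota_2\in\pi_2E\cong H_2(X;T)$ by a Koszul cycle
$\sum_{i<j}t_{ij}e_ie_j$. Sending $x_i$ to $X_i$ and $a_{ij}$ to $t_{ij}$ defines
a homomorphism $Q/J\to T$. The induced map
$$
K(x;Q/J)\to K(X;T)\simeq E
$$
takes the class of $\eta$ to $\iota_2$.

The image of our cycle in the Koszul complex of $X$ over $k[X]$ is a boundary,
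so its coefficients lie in $(X)$. Hence each $t_{ij}$ maps to zero in
$T/(X)=\pi_0E$. By (C1), the displayed map extends to
$K(x,a;Q/J)\simeq K^R$. The class of $\eta$ defines a map $S(2)\to K^R$, and the
composite $S(2)\to K^R\to E$ sends $\iota_2$ to $\iota_2$. It is therefore the
truncation map.

Lemma \ref{detect}, with $N=m$, now gives a map $\xi:S(3)\to\Sigma R$ which is
injective on $Q_\Gamma\pi_{m+1}$. The claim follows from Theorem
\ref{spheres} (2). \hfill $\Box$

\bigskip

\noindent {\it Proof of the Main Theorem:} (1) By Proposition \ref{andre},
$\eps_{2p+1}(R)-\delta_{2p+1}(R)$ is the dimension of the span of the classes
$\theta_1(\xi)$ in $\Pi_{2p+1}(R)$. By Theorem \ref{sharp} with $s=1$, this
dimension is zero in codepth $<2p$ and positive for $R_{2p}$. Lemma
\ref{codepth} gives the codepth of $R_{2p}$.

For the remaining parts, let $F=S(d_1)\otimes\cdots\otimes S(d_c)$ with all
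$d_i\geq 1$, and let $n\geq 1$. The algebra $\tau_{\leq n}F$ is connected and has
finite dimensional homotopy. By the Realization Theorem it is a retract of $K^R$
for some Artinian local $k$-algebra $R$. In particular $F\to\tau_{\leq n}F$
factors through $K^R$. Lemma \ref{detect} gives a map
$$
\xi:\Sigma F\to\Sigma R
$$
which is injective on $\pi_{\leq n}$ and on $Q_\Gamma\pi_{\leq n}$. Let
$\xi_i\in\tor^R_{d_i+1}(k,k)$ be the image of the $i$-th generator.

(2) Given $n>2p$, take $d_i=n-2p+1$ for all $i$. The generators of $\Sigma F$ then
have degree $n-2p+2\geq 3$, and the values of $\nu$ on them have degree $n$. These
$c$ values are linearly independent in $Q_\Gamma\pi_n\Sigma F$, as one sees from
Theorem \ref{spheres} (1) by projecting onto each tensor factor. Hence
$\nu(\xi_1),\ldots,\nu(\xi_c)$ are linearly independent in $\Pi_n(R)$. They lie
in the kernel of $h_n$ because $\nu$ has weight $p\geq 2$.

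(3) Choose the $d_i$ so that the arguments of $\omega$ have degrees $d_i+1$, and
take $n$ at least the degree of its value. Then $\omega$ is a non-zero element of
$\pi_{\leq n}\Sigma F$, and
$\omega(\xi_1,\ldots,\xi_c)=\xi_*(\omega)\neq 0$. \hfill $\Box$

\end{document}
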